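\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\cn}{\mathsf{n}}
\newcommand{\cs}{\mathsf{s}}
\newcommand{\ce}{\mathsf{e}}
\newcommand{\cw}{\mathsf{w}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Intersections of local Arthur packets]{A closed formula for the intersections of local Arthur packets for classical groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

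\begin{abstract}
Let $G$ be a symplectic, orthogonal or unitary group over a $p$-adic field, not necessarily quasi-split. We describe the local Arthur packets of good parity of $G$ by the states of a planar lattice model, and prove a closed formula for the set $\Psi(\pi)$ of parameters whose packets contain a given representation $\pi$. The chains of operators of Atobe and of Hazeltine--Liu--Lo are replaced by a single move. This gives a necessary and sufficient condition, in terms of the parameters alone, for any number of packets to intersect.

As applications, we show that $\Psi(\pi)$ is a lattice under the operator ordering, give sharp bounds for its size, and prove a disjointness theorem for unitary induction.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $F$ be a non-Archimedean local field of characteristic zero. A \emph{classical group} $G$ is a symplectic group, an odd special orthogonal group, a full even orthogonal group, or a unitary group for a quadratic extension $K/F$. In the first three cases put $K=F$. We view $G$ as a pure inner form of a quasi-split group with a fixed Whittaker datum, and put $e(G)=1$ for the trivial pure inner form and $e(G)=-1$ for the other one. We write $G_n$ for $\Sp_{2n}(F)$ or split $\SO_{2n+1}(F)$.

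A local Arthur parameter of $G$ is a (conjugate-)self-dual representation
\[
\psi=\bigoplus_i\rho_i\otimes S_{a_i}\otimes S_{b_i}
\]
of $W_K\times\SL_2^D(\mathbb C)\times\SL_2^A(\mathbb C)$, where $\rho_i$ is irreducible and bounded and $S_k$ is irreducible of dimension $k$. It determines a local Arthur packet $\Pi_\psi$ (\cite{Art13} for $G_n$; see \cite{CHL+26} for general $G$). It is \emph{of good parity} if each summand is (conjugate-)self-dual of the same sign as $\psi$. We consider only such parameters; for $G_n$ the general case reduces to this one \cite[\S2]{HLL22}. Different packets may share members, so the following question arises.

\begin{ques}\label{ques}
Which packets intersect, and what is the set $\Psi(\pi)=\{\psi\mid\pi\in\Pi_\psi\}$?
\end{ques}

M{\oe}glin \cite{Moe09} proved that intersecting packets have parameters with the same restriction $\psi^\Delta$ to the diagonal $\SL_2(\mathbb C)$. For $G_n$, the members of $\Pi_\psi$ are given by extended multi-segments \cite{Ato22a}. Hazeltine, Liu and Lo \cite[Theorem 1.4]{HLL22}, and independently Atobe \cite{Ato23}, proved that two of these give the same representation exactly when a finite chain of certain operators joins them. One finds $\Psi(\pi)$ by applying the operators until nothing new appears. This theorem was recently extended to even orthogonal groups in \cite{HLL26}, which leaves open the unitary and the non-split odd orthogonal groups. For tempered $\pi$, the size of $\Psi(\pi)$ is studied in \cite{HKT26}.

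We answer Question \ref{ques} in closed form for all classical groups. Call an irreducible bounded (conjugate-)self-dual representation $\rho\otimes S_a\otimes S_b$ a \emph{vertex} if it has the sign required for $G$, and a \emph{cell} otherwise. For a cell $c$, both $\sA c=c\otimes S_2^A$ and $\sD c=c\otimes S_2^D$ are sums of vertices. Put $\nabla=\sA-\sD$. We identify a finite set of cells with the sum of its elements. Functions from the vertices to $\{\pm1\}$ are extended multiplicatively to virtual sums of vertices. For a cell $c=\rho\otimes S_a\otimes S_b$, let $\omega_c$ be the function with
\[
\omega_c(\rho\otimes S_a\otimes S_{b'})=(-1)^{\min(b,b')}
\]
and with value $1$ at all other vertices.

\begin{defn}\label{def state}
For a function $\chi$ from the vertices to $\{\pm1\}$, define two sets of cells
\[
X=\{c\mid\chi(\sD c)=-\omega_c(\psi)\},\qquad Y=\{c\mid\chi(\sA c)=-1\}.
\]
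We call $\chi$ a \emph{state} of $\psi$ if $X\cap Y=\emptyset$. The \emph{flip} of $(\psi,\chi)$ along a finite set $Z\subseteq X\cup Y$ is the pair
\[
\psi^Z=\psi+\nabla(Z\cap X)-\nabla(Z\cap Y),\qquad\chi^Z=\chi\prod_{c\in Z}\omega_c .
\]
The flip is \emph{effective} if $\psi^Z\ge0$, that is, if $\psi^Z$ has no negative multiplicity.
\end{defn}

\begin{thm}[\S\ref{sec main} and \S\ref{sec other}]\label{thm main}
Let $G$ be a classical group and $\psi$ a parameter of good parity.
\begin{enumerate}
\item There is a surjection $\chi\mapsto\pi(\psi,\chi)$ from the states of $\psi$ with $\chi(\psi)=e(G)$ onto $\Pi_\psi$. Two states have the same image if and only if their integers $\mu_k$, given by \eqref{eq mu}, agree.
\item For every such state, the representation $\pi=\pi(\psi,\chi)$ satisfies
\[
\Psi(\pi)=\{\psi^Z\mid Z\subseteq X\cup Y\text{ finite},\ \psi^Z\ge0\},
\]
and $\pi\cong\pi(\psi^Z,\chi^Z)$ for each of these $Z$.
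\item We have $\Pi_\psi\cap\Pi_{\psi_1}\cap\dots\cap\Pi_{\psi_r}\ne\emptyset$ if and only if $\psi_j-\psi=\nabla(Z_j^+-Z_j^-)$ for finite sets of cells $Z_j^\pm$, and some state with $\chi(\psi)=e(G)$ has $Z_j^+\subseteq X$ and $Z_j^-\subseteq Y$ for all $j$. The intersection consists of the $\pi(\psi,\chi)$ for these states.
\end{enumerate}
\end{thm}

Any one state of $\pi$ thus exhibits all of $\Psi(\pi)$, and no intermediate parameter has to be visited. The condition in Part (3) involves finitely many signs, each constraint being attached to one cell (see the end of \S\ref{sec states}). For $G_n$, the proof uses the theorem of \cite{HLL22}. The other groups are deduced from $G_n$ by means of Vogan's conjecture, proved in the preprint \cite{CHL+26}. We now give three applications.

\subsection{The lattice $\Psi(\pi)$}
Write $\psi_1\ge_O\psi_2$ if $\psi_1$ is obtained from $\psi_2$ by the raising operators of \cite[\S11]{HLL22}. It is shown there that $\Psi(\pi)$ has a greatest and a least element for $G_n$. More is true.

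\begin{thm}[\S\ref{sec lattice}]\label{thm lattice}
Let $G$ be a classical group and $\pi\in\Pi_\psi$. Any two elements of $\Psi(\pi)$ have a least upper bound and a greatest lower bound in $(\Psi(\pi),\ge_O)$.
\end{thm}

\subsection{Sharp bounds}
M{\oe}glin's condition says that $\psi_1-\psi_2$ is divisible by $\nabla$. By Theorem \ref{thm main}, the quotient has all its coefficients in $\{0,\pm1\}$ when the packets intersect. Part (1) below shows that no further condition on $\psi_1-\psi_2$ alone exists. Let $k_\rho$ be the largest $k$ with $\rho\otimes S_k\subseteq\psi^\Delta$.

\begin{thm}[\S\ref{sec bounds}]\label{thm bounds}\
\begin{enumerate}
\item Let $\psi_1,\dots,\psi_r$ be parameters of $G_n$. There is a sum of vertices $\psi_0$ with $\bigcap_j\Pi_{\psi_j+\psi_0}\ne\emptyset$ if and only if each $\psi_i-\psi_j$ equals $\nabla d_{ij}$, where $d_{ij}$ has coefficients in $\{0,\pm1\}$.
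\item For every classical group and every $\pi\in\Pi_\psi$,
\[
|\Psi(\pi)|\le\prod_\rho2^{\lfloor k_\rho^2/4\rfloor}.
\]
For each $k$, equality holds for some $G_n$ and some $\psi$ trivial on $W_F$ with $k_{\mathbf 1}=k$.
\item Let $M(n)$ be the maximum of $|\Psi(\pi)|$ over the members of the packets of $G_n$ whose parameters are trivial on $W_F$. Then $\log M(n)\asymp\sqrt{n\log n}$ as $n\to\infty$.
\end{enumerate}
\end{thm}

The bound in Part (2) does not depend on the rank. In Part (3), supercuspidal representations would give only $\log|\Psi(\pi)|=O(\sqrt n)$, by the count in \cite[\S8]{HLL22}.

\subsection{Unitary induction}
For a sum of vertices $\theta$, let $\tau_\theta$ be the corresponding product of unitary Speh representations.

\begin{thm}[\S\ref{sec disjoint}]\label{thm disjoint}
Let $\pi$ and $\pi'$ lie in packets of good parity of $G_n$. If $\tau_\theta\rtimes\pi$ and $\tau_\theta\rtimes\pi'$ have a common irreducible constituent, then $\pi\cong\pi'$.
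\end{thm}

Several ideas are borrowed. The coordinates $\mu_i$ are those of Bo\v snjak and Stadler \cite{BS25}. Inducing with Speh representations in order to study a given representation is a main tool of \cite{AM25}. The sums $\sA c$ and $\sD c$ are the parameters of the two constituents at the end of a complementary series \cite{Tad95}. Our states are a twisted form of the six-vertex model, whose descriptions by heights and by spins are standard \cite{Bax82,GP23}.

We do not treat Archimedean fields or metaplectic groups, and we do not determine the constant in Theorem \ref{thm bounds}(3). Like all work on these packets, ours rests on the endoscopic classification; see \cite{AGIKMS} for its status.

The paper is arranged as follows. After the preliminaries in \S\ref{sec prelim}, we attach an extended multi-segment to each state in \S\ref{sec heights} and show that all non-vanishing ones arise. In \S\ref{sec operators} we identify the operators with flips along rectangles. In \S\ref{sec main} we show that these generate all effective flips, which proves Theorem \ref{thm main} for $G_n$. The other groups are treated in \S\ref{sec other}, and the applications in \S\ref{sec appl}.

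\section{Notation and preliminaries}\label{sec prelim}

Until \S\ref{sec other} the group is $G_n$. All constructions are made separately for each self-dual $\rho$, so we usually fix $\rho$ and write $(a,b)$ for $\rho\otimes S_a\otimes S_b$.

\subsection{Vertices and cells}
There is $\delta\in\{0,1\}$ such that $(a,b)$ is a vertex exactly when $a+b\equiv\delta\pmod 2$. A \emph{node} is a point of $\Z_{\ge0}^2$ with $a+b\equiv\delta$. The nodes with $ab=0$ are \emph{boundary nodes}; they stand for the zero representation. We call $b$ the \emph{level} and let $a$ increase to the right. An \emph{edge} joins nodes $(a,b)$ and $(a\pm1,b+1)$. A cell $(a,b)$ is a diamond with left and right corners $(a\mp1,b)$ and bottom and top corners $(a,b\mp1)$.

Given a vertex $(a,b)$, put $\cn,\cs=(a,b\pm1)$ and $\ce,\cw=(a\pm1,b)$. Functions on cells are extended by zero. The coefficient of this vertex in $\nabla d$ is
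\begin{equation}\label{eq nabla}
d(\cn)+d(\cs)-d(\ce)-d(\cw).
\end{equation}
Clearly $(\nabla d)^\Delta=0$. Suppose that $d\ne0$ has finite support, on which $a+b$ has maximum $s$. The top corner of the highest cell in the support with $a+b=s$ occurs in $\nabla d$. Hence $\nabla$ is injective, and
\begin{equation}\label{eq support}
\text{if $\psi\ge0$ and $\psi+\nabla d\ge0$, then $d$ is supported on the cells with $a+b\le k_\rho$.}
\end{equation}

Let $p,q\ge1$ and let $v=(a,b)$ be a node with $b\ge q$. The \emph{rectangle} with left, top, bottom and right corners
\begin{equation}\label{eq rect}
v,\qquad u=(a+p,b+p),\qquad u'=(a+q,b-q),\qquad w=(a+p+q,b+p-q)
\end{equation}
is the set $Q$ of the $pq$ cells between them. We have $\nabla Q=u+u'-v-w$. If $Q_\ell$ is the number of cells of $Q$ of level $\ell$, then
\begin{equation}\label{eq corners}
Q_{\ell-1}+Q_\ell\equiv\#\{\text{corners of $Q$ of level}<\ell\}\pmod2 .
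\end{equation}
This is clear for one cell and follows in general by summation.

\subsection{Extended multi-segments}
The $\rho$-part of an extended multi-segment $\EE$ is an ordered family of \emph{rows} $([A_i,B_i]_\rho,l_i,\eta_i)$, $i\in I$, one for each summand $v_i=(a_i,b_i)=(A_i+B_i+1,A_i-B_i+1)$ of $\psi$. Write $v_i\prec v_j$ if $a_j-a_i>|b_j-b_i|$. An order on $I$ is \emph{admissible} if $v_i\prec v_j$ implies $i<j$. It satisfies $(P')$ if $a_i-b_i$ is non-decreasing. As in \cite{BS25}, we replace $(l_i,\eta_i)$ by
\[
\mu_i=(-1)^{\sum_{j<i}(b_j-1)}\,\eta_i\,(b_i-2l_i)\equiv b_i\pmod 2 .
\]
The sign condition imposed on $\EE$ then says that the product over all $\rho$ of
\begin{equation}\label{eq sign}
\prod_{i\in I}(-1)^{\lfloor\mu_i/2\rfloor+b_i\cdot\#\{j<i\,\mid\, b_j\text{ even}\}}
\end{equation}
equals $1$. To $\EE$, taken in an order satisfying $(P')$, Atobe attaches a representation $\pi(\EE)$ which is irreducible or zero.

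We use the following known facts. The formulas are those of \cite[\S\S3, 5, 6]{HLL22}, rewritten by means of $2(B_i+l_i)=a_i-|\mu_i|$ and $2(A_i-l_i)=a_i+|\mu_i|-2$. For adjacent rows with $\mu_i\mu_j\ne0$, the sign called $\epsilon$ there is the sign of $\mu_i\mu_j$.

\begin{enumerate}
\item[(E1)] \emph{Row exchange.} Let $i,j$ be adjacent, with $v_i,v_j$ incomparable for $\prec$ and $b_i\le b_j$. Exchanging them keeps $\mu_i$ and replaces $\mu_j$ by $2\mu_i-\mu_j$. If $\pi(\EE)\ne0$, this defines the $\mu_i$ unambiguously in every admissible order. We identify extended multi-segments related by row exchanges.

\item[(E2)] \emph{Non-vanishing} \cite{Xu21,Ato22a}. Take an order satisfying $(P')$. Then $\pi(\EE)\ne0$ if and only if $|\mu_i|\le b_i$ and $|\mu_i-\delta|\le a_i$ for all $i$, and adjacent rows in every admissible order satisfy
\[
|\mu_i-\mu_j|\le\max(|a_i-a_j|,|b_i-b_j|).
\]
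The map $\EE\mapsto\pi(\EE)$ is a bijection from the non-vanishing $\EE$ with parameter $\psi$ onto $\Pi_\psi$ \cite{Ato22a,Moe11}.

\item[(E3)] \emph{Union-intersection.} Let $i<j$ be adjacent in an admissible order, with $v_i=v$ and $v_j=w$ as in \eqref{eq rect}. The operator $ui$ applies if $\mu_j-\mu_i=\kappa(p+q)$ with $\kappa=\pm1$. It replaces the two rows by $(u,\mu_i-\kappa p)$ and $(u',\mu_i+\kappa q)$, in this order. If $u'$ has level $0$, then $\mu_i+\kappa q=0$, the second row is deleted, and all later $\mu_k$ change sign.

\item[(E4)] \emph{Dual.} In an order satisfying $(P')$, the operator $dual$ reverses the order and replaces $(a_i,b_i)$ by $(b_i,a_i)$. It replaces $\mu_i$ by $1-\mu_i$ if $\delta=1$, and by $(-1)^{|I|-1}\mu_i$ if $\delta=0$.

\item[(E5)] \emph{Partial dual.} Let $\delta=1$ and let $k$ be the first row with $a_k>b_k$ in an order satisfying $(P')$. The operator $dual_k^+$ applies if $v_k=(r+1,r)$ and $\mu_k=-r$. It replaces this row by $((r,r+1),r+1)$, and replaces $\mu_i$ by $2-\mu_i$ for $i<k$ and by $-\mu_i$ for $i>k$. Its inverse is $dual_k^-$.

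\item[(E6)] \cite[Theorem 1.4]{HLL22}. Let $\pi(\EE)\ne0$. Then $\pi(\EE')\cong\pi(\EE)$ if and only if $\EE$ and $\EE'$ are joined by a chain of row exchanges, operators $ui$, $dual\circ ui\circ dual$, $dual_k^+$, and their inverses.

\item[(E7)] \cite[Theorem 4.4]{Ato22b}. For a vertex $v$ we have $\tau_v\rtimes\pi(\EE)=\bigoplus_\mu\pi(\EE_\mu)$. Here $\EE_\mu$ is obtained by inserting two adjacent copies of the row $(v,\mu)$, at a fixed place preserving $(P')$.
\end{enumerate}

The raising operators are $ui^{-1}$, $dual\circ ui\circ dual$ and $dual_k^-$. Each of them subtracts $\nabla Q$ from the parameter, for some rectangle $Q$.

\subsection{States}\label{sec states}
Let $m(v)$ be the multiplicity of $v$ in $\psi$, and let $x,y$ be the indicator functions of $X,Y$. Put $\epsilon=\chi(1,1)$ if $\delta=0$, and $\epsilon=1$ if $\delta=1$.

\begin{lemma}\label{lem states}\
\begin{enumerate}
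\item At every vertex $v$ we have
\begin{equation}\label{eq parity}
m(v)\equiv x(\cn)+x(\cs)+y(\ce)+y(\cw)\pmod2 .
\end{equation}
For fixed $\rho$, the map $\chi\mapsto(X,Y,\epsilon)$ is a bijection from the states onto the triples with $X\cap Y=\emptyset$ that satisfy \eqref{eq parity} (and $\epsilon=1$ if $\delta=1$).
\item The flip along $Z$ moves the cells of $Z\cap X$ to $Y$ and those of $Z\cap Y$ to $X$, and changes $X,Y$ in no other way. It preserves $\chi(\psi)$. If $\delta=0$, it multiplies $\epsilon$ by $(-1)^{\#\{(a,b)\in Z\mid a=1\}}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The definition of $\omega_c$ gives three rules: $\omega_c(\sA c')=-1$ exactly when $c=c'$; $\omega_c(\sD c')=\omega_{c'}(\sD c)$, with value $1$ if $c=c'$; and $\omega_\cn\omega_\cs$ is $-1$ at $v$ and $1$ elsewhere. Here $\omega_\cs=1$ if $v$ has level $1$.

By the third rule, $(-1)^{x(\cn)+x(\cs)}=\chi(\sD\sA v)(-1)^{m(v)}$, while $(-1)^{y(\ce)+y(\cw)}=\chi(\sA\sD v)$. This is \eqref{eq parity}. Conversely, given a triple, $\epsilon$ and the cells of $X$ of level $1$ determine $\chi$ on level $1$, and then $Y$ determines $\chi$ everywhere. This $\chi$ gives back $Y$, and it gives back $X$ by \eqref{eq parity} and induction on the level.

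For Part (2), flip one cell $c$ at a time, allowing $\psi$ to be virtual. By the first two rules, $x$ and $y$ change at $c$ only. Also
\[
(\chi\omega_c)(\psi\pm\nabla c)=\chi(\psi)(-1)^{x(c)+y(c)+1}=\chi(\psi).
\]
The last assertion follows from the value of $\omega_c(1,1)$.
\end{proof}

In particular, flips preserve $X\cup Y$, and composites and inverses of flips are flips. Writing $y^Z$ for the new function $y$, we have $\psi^Z=\psi+\nabla(y^Z-y)$.

Suppose that $\chi$ is given only on the vertices with $a+b\le k_\rho+1$, and that no cell with $a+b\le k_\rho$ lies in $X\cap Y$. Then $\chi$ extends to a state, by requiring $\chi(\sA c)=1$ at all other cells. By \eqref{eq support}, the condition in Theorem \ref{thm main}(3) is therefore a finite one.

\section{Height functions}\label{sec heights}

Throughout this section $\chi$ is a state of $\psi$, and $I$ indexes the summands $v_i$ of the $\rho$-part of $\psi$.

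\subsection{Heights along staircases}
A \emph{staircase} is a map $\gamma:\Z_{\ge0}\to\Z_{\ge0}$ such that the points $(\gamma(b),b)$ form a path of edges. The least staircase $\gamma_0$ takes the values $0$ and $1$. We say that $\gamma$ \emph{separates} $J\subseteq I$ if $a_i\le\gamma(b_i)$ for $i\in J$ and $a_i\ge\gamma(b_i)$ for $i\notin J$. This means $\gamma_J^-\le\gamma\le\gamma_J^+$, where
\[
\gamma_J^-(b)=\max\Big(\gamma_0(b),\ \max_{i\in J}(a_i-|b-b_i|)\Big),\qquad
\gamma_J^+(b)=\min_{i\notin J}(a_i+|b-b_i|),
\]
and $\gamma_I^+=\infty$. Call $J$ \emph{initial} if it is an initial segment of an admissible order. Then $\gamma_J^-\le\gamma_J^+$, and we let $R_J$ be the set of nodes weakly between these two. For any staircase $\gamma$, the staircase $\min(\gamma_J^+,\max(\gamma_J^-,\gamma))$ separates $J$ and contains all nodes of $R_J$ on $\gamma$. If $J$ and $J\cup\{k\}$ are initial, then both are separated by $\gamma^-_{J\cup\{k\}}$ and by $\gamma_J^+$, and every staircase separating both passes through $v_k$.

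Let $x_b(\gamma)$ be the number of cells $(a,b)\in X$ with $a<\gamma(b)$. For $b\ge1$ put
\begin{equation}\label{eq sigma}
s_b=\epsilon\,(-1)^{b-1+\#\{b'<b\,\mid\,(1,b')\in Y\}},\qquad
\sigma_b(\gamma,J)=s_b\,(-1)^{x_{b-1}(\gamma)+x_b(\gamma)+\#\{i\in J\,\mid\, b_i<b\}} .
\end{equation}
We have $s_{b+1}=-s_b$ whenever $(1,b)$ is a vertex. Hence
\begin{equation}\label{eq axis}
s_1+\dots+s_b=\delta\quad\text{if $(0,b)$ is a node.}
\end{equation}

\begin{lemma}\label{lem height}
Let $J$ be initial. There is a function $h_J:R_J\to\Z$ such that
\[
h_J(\gamma(b),b)=\sigma_1(\gamma,J)+\dots+\sigma_b(\gamma,J)
\]
for every $\gamma$ separating $J$. It has the following properties.
\begin{enumerate}
\item[(a)] $h_J(a,0)=0$, $h_J(a,b)\equiv b\pmod 2$, and $|h_J(a,b)-h_J(a',b')|\le\max(|a-a'|,|b-b'|)$.
\item[(b)] If the left and right corners of a cell $c=(a,b)$ lie in $R_J$, then so do the other two, and
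\[
|h_J(a+1,b)-h_J(a-1,b)|=2x(c),\qquad|h_J(a,b+1)-h_J(a,b-1)|=2y(c).
\]
\item[(c)] Let $J'=J\cup\{k\}$ be initial and let $z\in R_J\cap R_{J'}$ have level $b$. Then $h_{J'}(z)=h_J(z)$ if $b\le b_k$, and $h_{J'}(z)=2h_J(v_k)-h_J(z)$ if $b\ge b_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $\gamma$ and $\gamma'$ separate $J$ and differ at just one level $b\ge1$, where they pass to the left and to the right of a cell $c$. The elements of $J$ of level $b$ are then exactly the summands of level $b$ to the left of $c$. Summing \eqref{eq parity} over the vertices of level $b$ to the left of $c$ gives
\[
\#\{i\in J\mid b_i=b\}\equiv x_{b-1}(\gamma)+x_{b+1}(\gamma)+y(1,b)+y(c)\pmod 2.
\]
Therefore $\sigma_b\sigma_{b+1}=-(-1)^{y(c)}$ along $\gamma$. Passing to $\gamma'$ multiplies $\sigma_b$ and $\sigma_{b+1}$ by $(-1)^{x(c)}$ and fixes the other signs. If $x(c)=1$, then $y(c)=0$ and $\sigma_b+\sigma_{b+1}=0$. So only the partial sum at level $b$ can change, and it changes by $\pm2x(c)$. A change of $\gamma(0)$ has no effect.

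Two separating staircases through a node of level $b$ can be made to agree below it by such moves at lower levels, passing through their minimum. Thus $h_J$ is well defined, and we have also proved (b).

If $|a-a'|\le|b-b'|$, the two nodes in (a) lie on one separating staircase, which gives the inequality. Otherwise they are the left and right corners of a diamond-shaped region whose top corner lies in $R_J$, and we apply the first case twice. For (c), use a staircase through $z$ that separates both $J$ and $J'$.
\end{proof}

Given an admissible order on $I$, define
\begin{equation}\label{eq mu}
\mu_k=h_J(v_k)=\sum_{b=1}^{b_k}\sigma_b(\gamma_J^+,J),\qquad J=\{i\mid i<k\}.
\end{equation}
By Lemma \ref{lem height}(c), $\mu_k$ is also the value of $h_{J\cup\{k\}}$ at $v_k$.

\begin{prop}\label{prop nonzero}
The families \eqref{eq mu} for the different admissible orders are related by row exchanges. They satisfy the inequalities in \textup{(E2)}, and the product of \eqref{eq sign} over all $\rho$ is $\chi(\psi)$.
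\end{prop}

\begin{proof}
Let $i,j$ be as in (E1), and let $J$ be the set of rows preceding both. By Lemma \ref{lem height}(c), $\mu_i=h_J(v_i)$ in both orders. The value $\mu_j$ is $h_J(v_j)$ if $j$ comes first, and $2h_J(v_i)-h_J(v_j)$ otherwise. This is (E1).

For adjacent rows $i<j$, both $\mu_i$ and $\mu_j$ are values of $h_{\{k\le i\}}$, so Lemma \ref{lem height}(a) applies. Clearly $|\mu_k|\le b_k$, and this implies $|\mu_k-\delta|\le a_k$ if $a_k>b_k$. Suppose that $a_k\le b_k$ and that the order satisfies $(P')$. The staircase $b\mapsto\max(\gamma_0(b),b+a_k-b_k)$ separates $J=\{i<k\}$. It follows $\gamma_0$ up to $(0,b_k-a_k)$, and all rows of $J$ have level greater than $b_k-a_k$. So $h_J(0,b_k-a_k)=\delta$ by \eqref{eq axis}, and $|\mu_k-\delta|\le a_k$.

A row exchange changes $\lfloor\mu_j/2\rfloor$ by $b_i+b_j$ modulo $2$, and so preserves \eqref{eq sign}. We may therefore order the rows by increasing $a_i$. Let $v_k=(a,b)$ and $J=\{i<k\}$. All nodes in the columns $a-1,a,a+1$ lie in $R_J$. By Lemma \ref{lem height}(b), the sign $(-1)^{\lfloor h_J(a,b')/2\rfloor}\chi(a,b')$ does not depend on $b'\equiv b$, where we put $\chi(a,0)=1$. If $b$ is even, this sign is $1$. If $b$ is odd, it equals
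\[
h_J(a,1)\chi(a,1)=\epsilon\,\chi(a,1)\prod_{a'<a}(-1)^{x(a',1)}=(-1)^{\#\{j<k\,\mid\,b_j\text{ even}\}},
\]
because $\omega_{(a',1)}(\psi)$ is $-1$ to the number of summands in column $a'$. Hence the $k$-th factor of \eqref{eq sign} is $\chi(v_k)$.
\end{proof}

We write $\EE(\psi,\chi)$ for the resulting family of rows. If $\chi(\psi)=1$, it is a non-vanishing extended multi-segment, and we put $\pi(\psi,\chi)=\pi(\EE(\psi,\chi))$.

\subsection{Height systems}
For $t\not\equiv\delta\pmod 2$, the \emph{strip} $\Sigma_t$ is the set of nodes with $a-b=t\pm1$. Each cell has its four corners in exactly one strip. A \emph{height system} for $\psi$ is a family of functions $H_t:\Sigma_t\to\Z$ with the following properties.
\begin{enumerate}
\item[(H1)] $H_t$ changes by $\pm1$ along each edge in $\Sigma_t$. On boundary nodes, $H_t(a,0)=0$ and $H_t(0,b)=\delta$.
\item[(H2)] If $a-b=t+1$, the increments of $H_t$ and $H_{t+2}$ from $(a,b)$ to $(a+1,b+1)$ differ by the factor $(-1)^{m(a,b)+m(a-1,b-1)+\cdots}$, where $m=0$ at boundary nodes.
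\end{enumerate}
Put $J_t=\{i\mid a_i-b_i<t\}$. The two staircases $b\mapsto\max(\gamma_0(b),b+t\pm1)$ separate $J_t$, so $\Sigma_t\subseteq R_{J_t}$. By \eqref{eq sigma} and \eqref{eq axis}, the restrictions $H_t=h_{J_t}|_{\Sigma_t}$ form a height system.

Among the orders satisfying $(P')$, we single out the one in which ties are listed by increasing level and the one in which they are listed by decreasing level. Denote the corresponding values by $\mu_i^+$ and $\mu_i^-$. Then \eqref{eq mu} gives
\begin{equation}\label{eq mupm}
\mu_i^\pm=H_{a_i-b_i\pm1}(v_i).
\end{equation}

\begin{lemma}\label{lem systems}
Every height system comes from a unique state.
\end{lemma}

\begin{proof}
Define $x$ and $y$ by the formulas of Lemma \ref{lem height}(b), and put $\epsilon=H_1(1,1)$ if $\delta=0$. The heights cannot differ by $2$ across both diagonals of a cell, so $xy=0$.

Let $v=(a,b)$ be a vertex with $a-b=t+1$. Let $e_1,e_2,e_3$ be the increments of $H_t$ from $v$ to $(a-1,b-1)$, $(a-1,b+1)$, $(a+1,b+1)$. Let $e_1',e_2',e_3'$ be those of $H_{t+2}$ from $v$ to $(a-1,b-1)$, $(a+1,b-1)$, $(a+1,b+1)$. Then
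\[
e_1e_2=(-1)^{y(\cw)},\quad e_2e_3=(-1)^{x(\cn)},\quad e_1'e_2'=(-1)^{x(\cs)},\quad e_2'e_3'=(-1)^{y(\ce)}.
\]
By (H1) this remains true when $a=1$ or $b=1$. By (H2), $e_1e_3e_1'e_3'=(-1)^{m(v)}$. Thus \eqref{eq parity} holds, and Lemma \ref{lem states} gives a state.

It remains to see that $(X,Y,\epsilon)$ determines the height system. The numbers $x(c),y(c)$ and the increment on one edge of $c$ determine the increments on its other edges. So, by (H1), one increment determines $H_t$. Neighbouring strips have the same increment on their lowest common edge, by (H2). Finally, the increment from $(0,0)$ to $(1,1)$ is $\epsilon$ if $\delta=0$, and that from $(1,0)$ to $(0,1)$ is $1$ if $\delta=1$.
\end{proof}

\subsection{Exhaustion}

\begin{prop}\label{prop exhaustion}
Every non-vanishing $\EE$ with parameter $\psi$ is of the form $\EE(\psi,\chi)$.
\end{prop}

\begin{proof}
For $\rho$ not occurring in $\psi$, take $\chi=1$. Fix any other $\rho$ and enumerate its vertices. An induced representation is nonzero, so by (E7) we can insert a pair of equal rows at each vertex in turn, keeping the extended multi-segment non-vanishing.

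By (E1), an equal pair stays equal when another row moves past it, and the value of that row is unchanged. Hence the insertions do not change $\mu_i^\pm$ for the rows already present. By (E2), rows at the same vertex have the same $\mu^+$ and the same $\mu^-$. In the limit we obtain numbers $\mu^\pm(v)$ for all vertices $v$. Define $H_t$ at vertices by \eqref{eq mupm}, and at boundary nodes by (H1). We check that this is a height system for $\psi$. Each check takes place at a finite stage.

Consider an edge between two vertices. If they lie on one diagonal $a-b=\text{const}$, they carry adjacent rows in each of the two special orders. Otherwise they are $(a,b)$ and $(a+1,b-1)$. List the diagonal of the first by increasing level and that of the second by decreasing level. Move the last row at $(a,b)$ to the end of its diagonal, and the first row at $(a+1,b-1)$ to the beginning of its diagonal. They pass only rows of higher level, so they keep their values, and they become adjacent. In both cases (E2) and parity show that the increment is $\pm1$.

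A vertex adjacent to a boundary node is $(a,1)$ or $(1,b)$. It is the lowest on its diagonal, so $\mu^+=\mu^-$ there, and (E2) gives $|\mu|=1$ or $|\mu-\delta|=1$, respectively. This proves (H1), and also (H2) for the lowest edge of each diagonal.

Now let $1,2,\dots$ be the rows on one diagonal, by increasing level, and let $r_j$ be the reflection $z\mapsto2\mu_j^--z$. By (E1), $\mu_k^+=r_1\cdots r_{k-1}(\mu_k^-)=r_1\cdots r_k(\mu_k^-)$. Hence
\[
\mu_{k+1}^+-\mu_k^+=(-1)^k(\mu_{k+1}^--\mu_k^-).
\]
This is (H2), because the inserted rows come in pairs. Lemma \ref{lem systems} and \eqref{eq mupm} complete the proof.
\end{proof}

Together with Proposition \ref{prop nonzero} and (E2), this proves Theorem \ref{thm main}(1) for $G_n$.

\section{The operators as flips}\label{sec operators}

\subsection{Union-intersection}

\begin{prop}\label{prop ui}
Let $i<j$ be adjacent in an admissible order for $\psi$. Suppose that $v_i=v$ and $v_j=w$ are the left and right corners of a rectangle $Q$, and put $\psi'=\psi+\nabla Q$.
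\begin{enumerate}
\item The operator $ui$ applies to these rows of $\EE(\psi,\chi)$ if and only if $Q\subseteq X$. The result is then $\EE(\psi',\chi^Q)$.
\item If $ui(\EE)=\EE(\psi',\chi')$ for these rows of some $\EE$, then $Q\subseteq Y'$ and $\EE=\EE(\psi,\chi'^{\,Q})$.
\end{enumerate}
\end{prop}

\begin{proof}
Use the notation \eqref{eq rect}. Put $J=\{k<i\}$ and $h=h_{J\cup\{i\}}$. Since $v,w\in R_{J\cup\{i\}}$, this region contains all nodes of $Q$. Every such node lies on a path of $p+q$ edges from $v$ to $w$. So $h(w)-h(v)=\kappa(p+q)$ if and only if $h(a,b)-\kappa a$ is constant on the nodes of $Q$. By Lemma \ref{lem height}(b), this holds for some $\kappa$ if and only if $Q\subseteq X$.

Assume that $Q\subseteq X$. Put $u,u'$ in the places of $v,w$; the resulting order is admissible for $\psi'$. We compute the values $\mu_k'$ of $\chi^Q$. No cell of $Q$ has $a=1$, so the signs $s_b$ do not change.

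For $k<i$, use the staircase $\gamma^-_{\{l\le k\}}$. It is the same for $\psi$ and $\psi'$, and $Q$ lies to its right. Hence $\mu_k'=\mu_k$.

For $k>j$, use $\gamma^+_{\{l<k\}}$, which has $Q$ to its left. In \eqref{eq sigma}, the term $x_{b-1}+x_b$ changes by $Q_{b-1}+Q_b$. By \eqref{eq corners}, this cancels the change in the number of rows of level less than $b$, unless $u'$ has level $0$. In that case $u'$ is not a row, and every $\sigma_b$ changes sign. So $\mu_k'=\mu_k$, or $\mu_k'=-\mu_k$ when $u'$ has level $0$.

For the two new rows, use the staircase $\gamma_J^+$ of $\psi$. It passes through $u',v,u$, it separates $J$ and $J\cup\{i\}$ for both parameters, and it has $Q$ to its right. By Lemma \ref{lem height}(c),
\[
\mu_i'=h_J(u)=2\mu_i-h(u)=\mu_i-\kappa p,\qquad\mu_j'=h_J(u')=h(u')=\mu_i+\kappa q .
\]
These are the formulas of (E3), which proves Part (1).

For Part (2), let $h'$ be the function $h_{J\cup\{i\}}$ of $(\psi',\chi')$. No row of $J\cup\{i\}$ in $\psi'$ is $\succ v$, and no other row is $\prec w$. So $h'$ is defined at all nodes of $Q$. By (E3), $|h'(u)-h'(u')|=p+q$, also when $u'$ has level $0$. Hence $h'(a,b)\pm b$ is constant on these nodes, and $Q\subseteq Y'$. By Part (1), $ui(\EE(\psi,\chi'^{\,Q}))=ui(\EE)$. The formulas in (E3) are injective, since $\mu_j'-\mu_i'=\kappa(p+q)$.
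\end{proof}

\subsection{Dual and partial dual}
Let $\hat\psi$ be obtained from $\psi$ by the transposition $(a,b)\mapsto(b,a)$. Put $\zeta=(-1)^{|I|}$ if $\delta=0$, and $\zeta=1$ if $\delta=1$. If $(H_t)$ is the height system of $\chi$, then
\[
\hat H_t(a,b)=\zeta\,(\delta-H_{-t}(b,a))
\]
is a height system for $\hat\psi$. Let $\hat\chi$ be its state. Then $\hat X$ and $\hat Y$ are the transposes of $Y$ and $X$.

\begin{lemma}\label{lem dual}
We have $dual(\EE(\psi,\chi))=\EE(\hat\psi,\hat\chi)$. Transposition carries the effective flip along $Z$ to the flip along the transpose of $Z$.
\end{lemma}

\begin{proof}
By \eqref{eq mupm}, $\hat\mu_i^-=\zeta(\delta-\mu_i^+)$, which is (E4). The second assertion is clear for $X$ and $Y$. For $\delta=0$ we have $\hat\epsilon=(-1)^{|I|-1}\epsilon$. A flip along $Z$ changes $|I|$, modulo $2$, by the number of cells of $Z$ with $a=1$ plus the number with $b=1$. By Lemma \ref{lem states}(2), it therefore multiplies $\hat\epsilon$ by $(-1)^{\#\{(a,b)\in Z\mid b=1\}}$, as required.
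\end{proof}

\begin{prop}\label{prop partial}
Let $\delta=1$, and let $v_k=(r+1,r)$ be the first row with $a_k>b_k$ in an order satisfying $(P')$. Put $Q=\{(1,1),\dots,(r,r)\}$ and $\psi'=\psi+\nabla Q$. Then both parts of Proposition \ref{prop ui} hold with $dual_k^+$ in place of $ui$.
\end{prop}

\begin{proof}
The corners of $Q$ are $(0,1)$, $(r,r+1)$, $(1,0)$ and $v_k$. We have $\mu_k=H_0(v_k)$, $H_0(0,1)=1$ and $H_0(1,0)=0$. Hence $\mu_k=-r$ if and only if $H_0(a,b)=1-a$ on the nodes of $Q$, that is, $Q\subseteq X$. In the same way, a state of $\psi'$ has $\mu_k'=H_0'(r,r+1)=r+1$ if and only if $Q\subseteq Y'$.

Assume that $Q\subseteq X$, and flip along $Q$. This keeps $s_1=1$ and changes the sign of $s_b$ for $b\ge2$. For $i<k$, the staircase $\gamma^-_{\{l\le i\}}$ has $Q$ to its right. So $\sigma_1=1$ is kept and the other $\sigma_b$ change sign, giving $\mu_i'=2-\mu_i$.

For $i>k$, the staircase $\gamma^+_{\{l<i\}}$ has $Q$ to its left. In \eqref{eq corners}, the corners of levels $r$ and $r+1$ cancel the change of the row $k$, and the corner $(0,1)$ cancels the change of $s_b$. The corner $(1,0)$ remains and changes every sign, so $\mu_i'=-\mu_i$. These are the formulas of (E5). Part (2) follows as before.
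\end{proof}

\section{Theorem \ref{thm main} for $G_n$}\label{sec main}

We must show that every effective flip is a composite of the special flips of \S\ref{sec operators}. The difficulty is that, when a flip moves cells in both directions, performing only the moves from $Y$ to $X$ may create negative multiplicities. We find a rectangle by using \eqref{eq parity}, and allow it to contain cells that the given flip does not move.

Call a node \emph{occupied} if it has level $0$ or is a summand of $\psi$. A \emph{ribbon} is a sequence of cells $c_1,\dots,c_r$ in $Y$ with $c_{k+1}-c_k=(\pm1,1)$, such that the bottom corner of $c_1$ and the top corner of $c_r$ are occupied.

\begin{lemma}\label{lem ribbon}
Let $(\psi',\chi')$ be an effective flip of $(\psi,\chi)$ with $Y\not\subseteq Y'$. Then $(\psi,\chi)$ has a ribbon. If $Y'\subseteq Y$, it has one inside $Y\setminus Y'$.
\end{lemma}

\begin{proof}
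Put $d=y'-y$. Then $d=1$ only on $X$, and $d=-1$ only on $Y$. Call a cell $c=(a,b)\in Y$ \emph{rising} if $d(c)=-1$, or if $d=1$ at one of its upper neighbours $(a\pm1,b+1)$. There are finitely many rising cells.

Suppose that $c$ is rising and that its top corner $v$ is not occupied. We claim that an upper neighbour of $c$ is rising. At $v$ we have $\cs=c$, and the upper neighbours of $c$ are $\ce$ and $\cw$. Since $m(v)=0$ and $\psi'\ge0$, formula \eqref{eq nabla} gives
\[
d(\cn)\ge d(\ce)+d(\cw)-d(c).
\]
If $d(\ce)=-1$ or $d(\cw)=-1$, the claim holds. Otherwise the three terms $d(\ce),d(\cw),-d(c)$ are non-negative, and one of them is $1$. Then $d(\cn)=1$, so $x(\cn)=1$, while $x(\cs)=0$. By \eqref{eq parity}, one of $\ce,\cw$ lies in $Y$. It has $\cn$ as an upper neighbour, so it is rising.

Starting at a cell of $Y\setminus Y'$, we can thus move upwards in $Y$ until the top corner is occupied. The same argument applies downwards, because an unoccupied bottom corner is a vertex. Together the two paths form a ribbon. If $Y'\subseteq Y$, then $d$ never equals $1$, and all the cells used have $d=-1$.
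\end{proof}

\begin{lemma}\label{lem rectangle}
Let $U=Y$, or let $U=Y\setminus Y'$ for an effective flip with $Y'\subseteq Y$. If $U$ contains a ribbon, then it contains a rectangle $Q$ such that $\psi^Q\ge0$ and $\EE(\psi^Q,\chi^Q)$ is obtained from $\EE(\psi,\chi)$ by a raising operator.
\end{lemma}

\begin{proof}
Take a shortest ribbon $c_1,\dots,c_r$ in $U$. Suppose that it bends at $c_k$. Then $c_{k-1}=\cs$ and $c_{k+1}=\cn$ for a vertex $v$, and $c_k$ is one of $\ce,\cw$. By minimality, $v$ is not occupied. Hence both $\ce$ and $\cw$ lie in $U$: this follows from \eqref{eq parity} if $U=Y$, and from \eqref{eq nabla} in the other case. So we may interchange two consecutive steps and obtain another shortest ribbon.

It follows that $U$ contains the whole rectangle $Q$ with lowest cell $c_1$ and highest cell $c_r$. Name its corners as in \eqref{eq rect}. Every node of $Q$ other than these corners is the top corner of a cell other than $c_r$, or the bottom corner of a cell other than $c_1$. By minimality it is not occupied. Since $u$ and $u'$ are occupied, $\psi^Q=\psi-u-u'+v+w\ge0$. There are three cases.

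\emph{Case 1: $v$ is a vertex.} No summand $z$ of $\psi^Q$ satisfies $v\prec z\prec w$. So rows at $v$ and $w$ are adjacent in some admissible order for $\psi^Q$. By Proposition \ref{prop ui}(1), the flip is given by $ui^{-1}$.

\emph{Case 2: $v$ is a boundary node and $u'$ is a vertex.} The transpose of $Q$ lies in $\hat X$. Its left and right corners are summands of $\hat\psi$, with no summand strictly between them. By Proposition \ref{prop ui}(1) and Lemma \ref{lem dual}, the flip is given by $dual\circ ui\circ dual$.

\emph{Case 3: $v=(0,q)$ and $u'=(q,0)$.} Suppose that $q\ge2$. For $1\le j<q$, the vertex $(j,q-j)$ is not occupied, and its cells $\cn$ and $\ce$ lie in $Q\subseteq Y$. So \eqref{eq parity} gives
\[
x(j,q-j-1)+y(j-1,q-j)\equiv1\pmod 2.
\]
As $y(0,q-1)=0$ and $xy=0$, induction on $j$ gives $x(j,q-j-1)=1$. For $j=q-1$ this is absurd. Hence $q=1$, and by Proposition \ref{prop partial} the flip is given by $dual_k^-$.
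\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main} for $G_n$]
Part (1) was proved in \S\ref{sec heights}, and Part (3) follows from Parts (1) and (2). Let $\pi=\pi(\psi,\chi)$.

Suppose that $\pi\in\Pi_{\psi'}$. By (E6), a chain of operators leads from $\EE(\psi,\chi)$ to an extended multi-segment with parameter $\psi'$. By Propositions \ref{prop ui} and \ref{prop partial} and Lemma \ref{lem dual}, each operator or inverse lifts to a flip of whichever state we have reached. So $\psi'=\psi^Z$ for some $Z$.

Conversely, consider the set of all effective flips of $(\psi,\chi)$. It is finite by \eqref{eq support}. If a member has a ribbon, then Lemma \ref{lem rectangle} and (E6) give a member with the same representation and a smaller set $Y$. So every member has the same representation as one without ribbons. By Lemma \ref{lem ribbon}, a member without ribbons has its set $Y$ contained in that of every other member, and is therefore unique. Thus all members give $\pi$.
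\end{proof}

\begin{exmp}
Let $\rho$ be trivial and $\psi=(1,1)+(1,3)+(3,1)+2(5,1)$, a parameter of $\Sp_{16}(F)$. Let $\chi(a,b)=-1$ exactly when $a\in\{1,5\}$. Then $Y=\emptyset$, and the cells of $X$ with $a+b\le5$ are
\[
c_1=(2,1),\quad c_2=(1,2),\quad c_3=(4,1),\quad c_4=(3,2),\quad c_5=(2,3).
\]
The effective flips are those along the sets with indices $\emptyset$, $1$, $12$, $3$, $134$, $345$, $1345$ and $12345$. They give the eight parameters found by the algorithm of \cite[\S7]{HLL22} for $L(\Delta_\rho[-1,-1];\pi(0^-,0^-,1^+,2^-,2^-))$.
\end{exmp}

\section{The other classical groups}\label{sec other}

Let $G$ be any classical group. In the even orthogonal case, take $\widehat G=\mathrm O_{2n}(\mathbb C)$. For an infinitesimal parameter $\lambda$, let $H_\lambda$ be its centralizer in $\widehat G$, and put
\[
V_\lambda=\{\xi\in\widehat{\mathfrak g}\mid\operatorname{Ad}(\lambda(w))\xi=|w|\xi\text{ for all }w\in W_F\}.
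\]
If $G$ is symplectic, replace $H_\lambda$ by $H_\lambda\times\{\pm1\}$. The local Langlands correspondence identifies the irreducible representations of $G$ with infinitesimal parameter $\lambda$ with the simple $H_\lambda$-equivariant perverse sheaves on $V_\lambda$ on which the central element $-1$ acts by $e(G)$; see \cite{CFMMX22}. We use the following form of Vogan's conjecture.

\begin{thm}[{\cite[Theorem 18.5(i)]{CHL+26}}]\label{thm Vogan}
Let $G$ be a pure inner form of a quasi-split classical group, and let $\psi$ have infinitesimal parameter $\lambda$. Then $\Pi_\psi$ is the ABV-packet of $\phi_\psi$. That is, it consists of the representations of $G$ with infinitesimal parameter $\lambda$ whose perverse sheaf has the conormal bundle to the orbit of $\phi_\psi$ in its characteristic variety.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm main} in general]
Write $\psi=\bigoplus_\rho\rho\otimes\psi_\rho$, where $\psi_\rho$ is a representation of $\SL_2(\mathbb C)^2$ on a space $E_\rho$. This space is orthogonal if $\delta_\rho=0$ and symplectic if $\delta_\rho=1$. It is graded by the diagonal torus of the diagonal $\SL_2(\mathbb C)$. By Schur's lemma,
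\[
(H_\lambda,V_\lambda)=\prod_\rho(H_\rho,V_\rho),
\]
where $H_\rho$ is the group of graded isometries of $E_\rho$, and $V_\rho$ is the part of the Lie algebra of the isometry group that raises the weight by $2$. The pair $(H_\rho,V_\rho)$, and the orbit defined in it by $\psi$, depend only on $\psi_\rho$.

The group $W_F$ has infinitely many irreducible two-dimensional representations of orthogonal type, and infinitely many of symplectic type. For the $\rho$ occurring in $\psi$, choose distinct ones $\rho'$ such that $\rho'\otimes\psi_\rho$ is symplectic. Choose one more symplectic $\rho^*$, and put
\[
\psi^*=\rho^*\oplus\bigoplus_\rho\rho'\otimes\psi_\rho .
\]
This is a parameter of good parity of a split odd special orthogonal group, with infinitesimal parameter $\lambda^*$, say. The same recipe is a bijection between the local Arthur parameters with infinitesimal parameters $\lambda$ and $\lambda^*$, and all of these have good parity. Moreover $V_{\lambda^*}=V_\lambda$ and $H_{\lambda^*}=H_\lambda\times\{\pm1\}$, where the last factor acts trivially.

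Let $\varepsilon$ be the character of this last factor with $\varepsilon(-1)=e(G)$. The map $P\mapsto P\boxtimes\varepsilon$ does not change characteristic varieties. It sends the representations of $G$ with infinitesimal parameter $\lambda$ bijectively to those of the split group with infinitesimal parameter $\lambda^*$ whose Langlands data have sign $e(G)$ at $\rho^*$. By Theorem \ref{thm Vogan}, it matches $\Pi_{\psi_1}$ with the corresponding part of $\Pi_{\psi_1^*}$, for all $\psi_1$ at once.

Given a state $\chi$ of $\psi$ with $\chi(\psi)=e(G)$, copy it to the vertices of the $\rho'$. Give the vertices $\rho^*\otimes S_1\otimes S_b$ the value $e(G)$, and all remaining vertices the value $1$. This is a state $\chi^*$ with $\chi^*(\psi^*)=1$. The only row at $\rho^*$ has $\mu=\chi^*(\rho^*)$. By the construction of $\pi(\EE)$ in \cite{Ato22a}, this is the sign at $\rho^*$ in the Langlands data.

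Define $\pi(\psi,\chi)$ to be the representation of $G$ corresponding to $\pi(\psi^*,\chi^*)$. By \eqref{eq support}, effective flips of $\psi^*$ involve only the $\rho'$, so they correspond to the effective flips of $\psi$. The theorem for $G$ now follows from \S\ref{sec main}.
\end{proof}

\section{Applications}\label{sec appl}

\subsection{The lattice property}\label{sec lattice}

\begin{proof}[Proof of Theorem \ref{thm lattice}]
By \S\ref{sec other} we may assume that $G=G_n$. Let $\pi=\pi(\psi,\chi)$ and $C=X\cup Y$. Identify $\Psi(\pi)$ with the family $\YY$ of the sets $Y$ of the effective flips.

We first note that $\psi_1\ge_O\psi_2$ if and only if $Y_1\subseteq Y_2$. Indeed, raising operators subtract $\nabla Q$, and $\nabla$ is injective. The converse follows by repeated use of Lemmas \ref{lem ribbon} and \ref{lem rectangle} with $U=Y_2\setminus Y_1$.

By \S\ref{sec main}, $\YY$ has a least element $Y_0$. By Lemma \ref{lem dual}, it also has a greatest element. As $\YY$ is finite, it suffices to show that any $Y_1,Y_2\in\YY$ have a greatest lower bound for inclusion.

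For $U\subseteq C$ and a vertex $v$, put
\[
\deg_U(v)=\#\big(\{\cn,\cs\}\cap(C\setminus U)\big)+\#\big(\{\ce,\cw\}\cap U\big).
\]
By \eqref{eq parity}, $m(v)+\deg_Y(v)=2\theta(v)$ for an integer $\theta(v)\ge0$. If $U$ differs from $Y$ in finitely many cells, then \eqref{eq nabla} shows that $U\in\YY$ if and only if $\deg_U\le2\theta$.

Call $U\subseteq Y_1\cap Y_2$ \emph{good} if it has the following two properties.
\begin{enumerate}
\item[(i)] $U$ contains every member of $\YY$ that is contained in $Y_1\cap Y_2$.
\item[(ii)] At each vertex with $\theta(v)=1$ and $\ce,\cw\in U$, neither $\cn$ nor $\cs$ lies in $C\setminus U$.
\end{enumerate}
The set $Y_1\cap Y_2$ is good. Every good set contains $Y_0$, so there is a minimal good set $U$. We show that $U\in\YY$, which will finish the proof.

There is nothing to check at vertices with $\theta(v)\ge2$. If $\theta(v)=0$, all members of $\YY$ agree on the four cells at $v$, and so does $U$, because $Y_0\subseteq U\subseteq Y_1$. Suppose that $\theta(v)=1$ and $\deg_U(v)\ge3$. By (ii), both $\cn$ and $\cs$ lie in $C\setminus U$, and one of $\ce,\cw$, say $\ce$, lies in $U$.

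A member of $\YY$ inside $U$ cannot contain $\ce$, since it would have degree at least $3$ at $v$. So $U\setminus\{\ce\}$ satisfies (i). Removing $\ce$ could spoil (ii) only at the top or bottom corner of $\ce$. But the cell to the left of that corner is $\cn$ or $\cs$, which is not in $U$. Hence $U\setminus\{\ce\}$ is good, contrary to minimality.
\end{proof}

\subsection{The size of $\Psi(\pi)$}\label{sec bounds}
We use the state $\chi=1$, which has $Y=\emptyset$ and $\chi(\psi)=1$. Let $Z$ be a finite set of cells. Let $v_0=\mathbf 1\otimes S_k\otimes S_1$ be a vertex, with $k>a$ for every cell $\rho\otimes S_a\otimes S_b$ in $Z$. Suppose that $\psi\ge0$ and
\begin{equation}\label{eq cube}
\psi\equiv\sA Z+v_0\pmod 2.
\end{equation}
Then $\psi$ has trivial determinant, and $\dim\psi\equiv k\pmod 2$, so it is a parameter of some $G_n$. We have $\omega_c(\psi)=-1$ for all $c\in Z$, that is, $Z\subseteq X$. By Theorem \ref{thm main}, $\Psi(\pi(\psi,1))$ contains every effective $\psi+\nabla Z'$ with $Z'\subseteq Z$.

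\begin{proof}[Proof of Theorem \ref{thm bounds}]
(1) The condition is necessary by Theorem \ref{thm main}(3). Conversely, let $d$ be the pointwise minimum of the $d_{j1}$, and put $\psi_*=\psi_1+\nabla d$. Then $\psi_j=\psi_*+\nabla Z_j$ for finite sets of cells $Z_j$. Put $Z=\bigcup_jZ_j$, and choose $\psi_0\ge0$ such that $\psi=\psi_*+\psi_0$ is effective and satisfies \eqref{eq cube}. Then $\pi(\psi,1)$ lies in every $\Pi_{\psi_j+\psi_0}$.

(2) There are $\lfloor k_\rho^2/4\rfloor$ cells with $a+b\le k_\rho$. So the bound follows from Theorem \ref{thm main}(2) and \eqref{eq support}. For equality, take $G_n$ symplectic if $k$ is odd and orthogonal if $k$ is even. Let $Z$ be the set of all cells with $\rho=\mathbf 1$ and $a+b\le k$, and put
\begin{equation}\label{eq extremal}
\psi=2\,\sD Z+\sA Z+v_0 .
\end{equation}
Then $k_{\mathbf 1}=k$, and all $2^{|Z|}$ flips along subsets of $Z$ are effective.

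(3) Let $N$ be the dimension of the parameters of $G_n$. Let $Z$ be the set of cells with $\rho=\mathbf 1$ and $ab\le T$, so that $|Z|\asymp T\log T$. Choose $T$ maximal with $6T|Z|+T<N$. Then $|Z|\asymp\sqrt{N\log N}$, and $k=N-6\dim Z$ exceeds $T$. Formula \eqref{eq extremal} gives a parameter of $G_n$ with $|\Psi(\pi(\psi,1))|\ge2^{|Z|}$.

For the upper bound, $M(n)$ is at most the number of multisets of pairs $(a,b)$ with $\sum ab=N$. For $0<t<1/2$, the logarithm of this number is at most
\[
tN-\sum_{a,b\ge1}\log(1-e^{-tab})=tN+O(t^{-1}\log t^{-1}).
\]
Now take $t=\sqrt{(\log N)/N}$.
\end{proof}

\subsection{Disjointness}\label{sec disjoint}

\begin{proof}[Proof of Theorem \ref{thm disjoint}]
The parameters $\psi$ and $\psi+2\theta$ have the same states, with the same sets $X,Y$ and the same height systems. By \eqref{eq mupm}, $\EE(\psi+2\theta,\chi)$ is obtained from $\EE(\psi,\chi)$ by inserting equal pairs of rows. By (E7) and Proposition \ref{prop exhaustion}, the constituents of $\tau_\theta\rtimes\pi$, for $\pi\in\Pi_\psi$, are therefore the $\pi(\psi+2\theta,\chi)$ with $\pi(\psi,\chi)\cong\pi$.

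Let $\pi\in\Pi_\psi$ and $\pi'\in\Pi_{\psi'}$, and write a common constituent as
\[
\pi(\psi+2\theta,\chi)\cong\pi(\psi'+2\theta,\chi'),\qquad\pi=\pi(\psi,\chi),\quad\pi'=\pi(\psi',\chi').
\]
By Theorem \ref{thm main}(2) and (E2), there is $Z$ with $\psi^Z=\psi'$ and $\EE(\psi'+2\theta,\chi^Z)=\EE(\psi'+2\theta,\chi')$. Deleting the inserted pairs gives $\EE(\psi',\chi^Z)=\EE(\psi',\chi')$. The flip along $Z$ is effective for $\psi$ itself, so $\pi\cong\pi(\psi',\chi^Z)=\pi'$.
\end{proof}

\end{document}
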